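\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathsf{T}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\trc}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Continuity of the Order Tensor Implies Regularity of 3D Liquid Crystal Flows}
\author{Claude}
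\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DA} De Anna proved that the weak solutions of the corotational Beris--Edwards system are unique in dimension two. This paper concerns the full system in dimension three, where the known regularity criteria constrain the velocity, as they do for the Navier--Stokes equations. We show that no condition on the velocity is needed: a Leray--Hopf solution is smooth as soon as its order tensor is continuous and avoids an explicit exceptional set. If the alignment parameter satisfies $|\xi|\geq1$, no tensor in the interior of the physical range is exceptional. If $|\xi|<1$, the exceptional ones lie on a hypersurface. The underlying estimate is local and uniform in the viscosity, and it gives a continuation criterion which also holds for the inviscid system.
\end{abstract}

\maketitle

\section{Introduction and main results}

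\subsection{The Order Tensor Theory}
A nematic liquid crystal is a fluid of elongated molecules with a locally preferred orientation. In the Landau--de Gennes theory the orientations at a point are recorded by the second moment $M$ of their distribution, or equivalently by the order tensor $Q=M-\Id/3$. The latter belongs to the space $S_0$ of symmetric traceless $3\times3$ matrices. We call $Q\in S_0$ \emph{physical} if $Q+\Id/3$ is nonnegative, and \emph{strictly physical} if it is positive definite.

The flow rotates and aligns the molecules, and their distortion exerts a stress on the flow. This stress is usually treated as one more difficulty on top of the Navier--Stokes equations. Our purpose is to show that the coupling also helps: the order tensor records the deformation of the fluid well enough to control vortex stretching.

\subsection{The Q-Tensor System}
We consider the Beris--Edwards system \cite{BE} on $\TT^3=\RR^3/\mathbb{Z}^3$:
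\begin{equation}\label{P}\tag{$P_\xi$}
\begin{cases}
\;\partial_tQ+u\cdot\nabla Q-S(\nabla u,Q)=\Gamma H,\\
\;\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\Pi=\Div(\tau+\sigma),\\
\;\Div u=0.
\end{cases}
\end{equation}
Here $(\nabla u)_{ij}=\partial_ju_i$, and $D$, $\Omega$ are the symmetric and antisymmetric parts of $\nabla u$. With $M=Q+\Id/3$,
\begin{align*}
S(\nabla u,Q)&=(\xi D+\Omega)M+M(\xi D-\Omega)-2\xi M\trc(Q\nabla u),\\
H&=L\Delta Q+P(Q),\qquad P(Q)=-aQ+b\Big(Q^2-|Q|^2\frac{\Id}{3}\Big)-c|Q|^2Q,\\
\tau&=-\xi(MH+HM)+2\xi M\trc(QH)-L\nabla Q\odot\nabla Q,\qquad \sigma=QH-HQ,
\end{align*}
where $(\nabla Q\odot\nabla Q)_{ij}=\trc(\partial_iQ\,\partial_jQ)$. We fix $\xi,a,b\in\RR$ and $c,\Gamma,L,\nu_0>0$, and refer to these numbers as the \emph{coefficients}. The viscosity is any $\nu\in[0,\nu_0]$.

Let $f_B(Q)$ be $\frac a2|Q|^2-\frac b3\trc Q^3+\frac c4|Q|^4$ minus its minimum on $S_0$. The energy
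\[
\Ee(t)=\int_{\TT^3}\frac12|u|^2+\frac L2|\nabla Q|^2+f_B(Q)
\]
of a smooth solution satisfies, with equality,
\begin{equation}\label{energy}
\Ee(t)+\int_s^t\!\!\int_{\TT^3}\nu|\nabla u|^2+\Gamma|H|^2\leq\Ee(s),\qquad s\leq t.
\end{equation}

\begin{definition}
Let $\nu>0$. A \emph{Leray--Hopf solution} on $[0,T]$ is a distributional solution of \eqref{P} with $u\in L^\infty_tL^2\cap L^2_tH^1$ and $Q\in L^\infty_tH^1\cap L^2_tH^2$, which is weakly continuous in time and satisfies \eqref{energy} for $s=0$ and for almost every $s>0$, and all $t\in[s,T]$.
\end{definition}

\subsection{Some Developments in the Order Tensor Theory}
Paicu and Zarnescu \cite{PZ1,PZ2} constructed global weak solutions in dimensions two and three, for $\xi=0$ and for small $|\xi|$. For general $\xi$, see Abels, Dolzmann and Liu \cite{ADL}, and Zhang, Soe and Xu \cite{ZSX}.

In dimension two the viscous problem is well understood. Higher regularity is propagated \cite{PZ1,PZ2}, and weak solutions are unique by De Anna \cite{DA} and De Anna and Zarnescu \cite{DZ}. Global strong solutions exist on the torus for every $\xi$ \cite{CRWX}, and in bounded domains for $\xi=0$ \cite{HLLX}.

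In dimension three, strong solutions exist for short times, and globally for small data; see Hieber, Hussein and Wrona \cite{HHW}. Regularity criteria are due to Fan and Ozawa \cite{FO} and to Guill\'en-Gonz\'alez and Rodr\'iguez-Bellido \cite{GR1}. For $\xi=0$, Du, Hu and Wang \cite{DHW} proved a partial regularity theorem of Caffarelli--Kohn--Nirenberg type. All the criteria known to us assume that a scaling-critical norm of the velocity is finite or small, and no such norm is controlled by \eqref{energy}.

\subsection{Main Results}
The principal part of \eqref{P} is invariant under
\[
(u,Q)(t,x)\mapsto(\lambda u,Q)(\lambda^2t,\lambda x).
\]
The energy is supercritical for this scaling. The $L^\infty$ norm of $Q$ is critical, and it is often bounded a priori. For $\xi=0$ this follows from the maximum principle \cite{GR2}. For any $\xi$, the term $S$ is tangent to the boundary of the convex set of physical tensors, because $Me=0$ implies $e\cdot Se=0$. Smooth solutions therefore stay physical when $P$ points inwards on that boundary.

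It is thus natural to ask how much the mere size and continuity of $Q$ say about the flow. The answer depends on whether the molecules can detect every shear.

\begin{definition}
A tensor $Q\in S_0$ is \emph{elliptic} if $S(v\otimes k,Q)\neq0$ for all orthogonal unit vectors $v,k\in\RR^3$. The elliptic tensors form an open set, denoted by $\Uu$.
\end{definition}

By Proposition \ref{prop:elliptic} below, a strictly physical tensor fails to be elliptic exactly when two of the three eigenvalues of $Q+\Id/3$ satisfy
\begin{equation}\label{exceptional}
(1-\xi)m_i=(1+\xi)m_j,\qquad i\neq j.
\end{equation}
For $|\xi|\geq1$ this never happens. For $0<|\xi|<1$ it defines a hypersurface, which misses the isotropic state and all uniaxial states except those with two particular degrees of order. For $\xi=0$ it singles out the tensors with a repeated eigenvalue.

Our first result concerns weak solutions.

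\begin{theorem}\label{thm:weak}
Let $\nu>0$ and let $(u,Q)$ be a Leray--Hopf solution on $[0,T]$. Assume that $Q$ is continuous on $[0,T]\times\TT^3$, with values in $\Uu$. Then $(u,Q)$ is smooth on $(0,T]\times\TT^3$. If moreover the initial data belong to $H^1\times H^2$, then every Leray--Hopf solution with the same data and with bounded order tensor coincides with $(u,Q)$.
\end{theorem}

For smooth solutions, which exist locally in time by Proposition \ref{prop:local}, a small oscillation in space is enough and the viscosity may vanish.

\begin{theorem}\label{thm:cont}
For every compact set $\Kk\subset\Uu$ there is $\delta_1>0$, depending only on $\Kk$ and the coefficients, with the following property. Let $0\leq\nu\leq\nu_0$ and let $(u,Q)$ be a smooth solution on $[0,T)$, $T<\infty$. Assume that for some $\rho>0$ and all $t$ close to $T$,
\begin{equation}\label{osc}
Q(t,\TT^3)\subset\Kk\qquad\text{and}\qquad\sup_{x\in\TT^3}\ \osc_{B_\rho(x)}Q(t)\leq\delta_1 .
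\end{equation}
Then the solution extends smoothly beyond $T$.
\end{theorem}

Suppose for instance that $|\xi|\geq1$ and that a solution with physical $Q$ breaks down at time $T$. Then either $Q$ approaches the boundary of the physical range along a sequence of times, or it oscillates by a fixed amount on arbitrarily small balls. In particular, the velocity cannot blow up while $Q$ stays uniformly strictly physical and bounded in some H\"older space, however small the exponent.

Both theorems come from the following local estimate. We write $\Cc_\rho=(t_0-\rho^2,t_0]\times B_\rho(x_0)$.

\begin{theorem}\label{thm:local}
For every compact set $\Kk\subset\Uu$ there is $\delta>0$, depending only on $\Kk$ and the coefficients, with the following property. Let $0\leq\nu\leq\nu_0$ and $0<\rho\leq1/4$. Let $(u,Q)$ be a smooth solution on $[t_0-\rho^2,t_0]\times\TT^3$, with energy at most $\Ee_0$, such that
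\[
|Q-Q_*|\leq\delta\quad\text{on }\Cc_\rho\qquad\text{for some constant }Q_*\in\Kk.
\]
Then
\[
\sup_{t_0-\rho^2/4<t\leq t_0}\int_{B_{\rho/2}(x_0)}|\nabla u|^2+|\nabla^2Q|^2
+\iint_{\Cc_{\rho/2}}|\nabla u|^3+|\nabla^2u|^2+|\nabla^3Q|^2\leq K,
\]
where $K$ depends only on $\rho$, $\Ee_0$, $\Kk$ and the coefficients.
\end{theorem}

The number $\delta$ depends neither on the energy nor on $\rho$, so the velocity may be arbitrarily large. Since $K$ does not depend on $\nu$, the viscous dissipation in $\Cc_{\rho/2}$ is $O(\nu)$. Hence there is no anomalous dissipation where the order tensor stays close to an elliptic state.

\begin{remark}
These results do not decide global regularity, since a gap remains between the boundedness of $Q$ and the smallness of its local oscillation. Ellipticity cannot simply be dropped. For $\xi=0$ the system with $Q\equiv0$ is the Navier--Stokes or Euler system. For $|\xi|<1$, let $s=2\xi/(3-\xi)$ and assume that $3a-bs+2cs^2=0$. Then
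\[
Q=s(e_1\otimes e_1-\Id/3),\qquad u=h(x_2)e_1
\]
is a stationary solution with $\nu=0$ for every periodic $h$. So Theorem \ref{thm:local} is false at this tensor.
\end{remark}

Let us describe the main idea. The obstruction to an $H^1$ estimate in dimension three is the term $\iint|\nabla u|^3$. Up to diffusion, the first equation of \eqref{P} says that $S$ is the material derivative of $Q-Q_*$. We multiply it by $|S|S$, with frozen coefficients, and move the material derivative onto $|S|S$. By the momentum equation, this produces cubic terms in $\nabla u$ and dissipative terms, all with a small factor coming from $Q-Q_*$. Ellipticity bounds $\iint|\nabla u|^3$ by $\iint|S|^3$, and the estimate closes.

This cubic estimate is, to our knowledge, new. The other ingredients have a history. The cancellation of the highest order coupling terms is that of \cite{PZ1,PZ2}. The cross term which replaces the viscosity is a compensating function in the sense of Shizuta and Kawashima \cite{SK}, and a damping of the velocity through the stress was used by Elgindi and Rousset \cite{ER} for Oldroyd-B models. That a small oscillation implies regularity is classical for parabolic systems with quadratic growth; see Giaquinta and Struwe \cite{GS}. The closest statement we know in fluid mechanics is the criterion of Sun, Wang and Zhang \cite{SWZ} for compressible flows, which involves only the density.

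Section 2 collects some tools. Theorem \ref{thm:local} is proved in Section 3, Theorem \ref{thm:cont} in Section 4 and Theorem \ref{thm:weak} in Section 5. The appendix contains the standard Sobolev estimates and the local existence theory.

\section{Preliminaries and Notations}

\subsection{The Structure of the Stress}
We write $\Dt=\partial_t+u\cdot\nabla$, $A:B=\trc(A^{\mathrm t}B)$ and $\|\cdot\|_p$ for the $L^p$ norm in space. Repeated indices are summed. Replacing $t$ by $\sqrt L\,t$ and $u$ by $u/\sqrt L$ only changes the coefficients, so we assume that $L=1$.

Let $S_Q$ be the linear map $G\mapsto S(G,Q)$ on traceless matrices, extended to all matrices by $S_Q\Id=0$, and let $S_Q^*$ be its adjoint. Both are polynomials of degree at most two in $Q$. A direct computation gives
\[
(\tau+\sigma+\nabla Q\odot\nabla Q):G=-H:S_QG\qquad\text{if }\trc G=0.
\]
After a change of the pressure, \eqref{P} therefore reads
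\begin{equation}\label{sys}
\Dt Q=S_Q\nabla u+\Gamma H,\qquad \Dt u+\nabla p-\nu\Delta u=-\Div\Tt,\qquad \Tt:=S_Q^*H+\nabla Q\odot\nabla Q.
\end{equation}

\subsection{Elliptic Tensors}
\begin{prop}\label{prop:elliptic}
A strictly physical tensor is not elliptic if and only if \eqref{exceptional} holds for some $i\neq j$.
\end{prop}

\begin{proof}
Let $(v,k,e)$ be an orthonormal basis, and set $\alpha=(\xi+1)/2$, $\beta=(\xi-1)/2$ and $N=\alpha\,v\otimes k+\beta\,k\otimes v$. Then
\[
S:=S(v\otimes k,Q)=NM+MN^{\mathrm t}-2\mu M,\qquad\mu=\xi\,v\cdot Mk.
\]
Assume that $S=0$. Since $\trc(M^{-1}S)=-6\mu$, we have $\mu=0$. The $(v,k)$ entry of $S$ then gives
\[
\alpha\,k\cdot Mk+\beta\,v\cdot Mv=0.
\]
As $M>0$, both $\alpha$ and $\beta$ are nonzero. The $(v,v)$, $(v,e)$ and $(k,e)$ entries now show that $M$ is diagonal in this basis, and the last identity becomes \eqref{exceptional}. Conversely, if $v$ and $k$ are orthonormal eigenvectors for $m_i$ and $m_j$, then $S=(\alpha m_j+\beta m_i)(v\otimes k+k\otimes v)$, which vanishes under \eqref{exceptional}.
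\end{proof}

\begin{lemma}\label{lem:korn}
Let $\Kk\subset\Uu$ be compact, and let $v$ be a smooth divergence-free field on $\TT^3$.
\begin{enumerate}
\item[(i)] If $Q_*\in\Kk$, $1<p<\infty$ and $\varphi$ is a smooth function supported in a ball of radius $1/4$, then
\[
\|\varphi\nabla v\|_p\leq C(\Kk,p)\big(\|\varphi S_{Q_*}\nabla v\|_p+\||\nabla\varphi|\,v\|_p\big).
\]
\item[(ii)] If $\bar Q:\TT^3\to\Kk$ is smooth and $k\geq0$ is an integer, then
\[
\|v\|_{H^{k+1}}\leq C_0(\Kk,k)\|S_{\bar Q}\nabla v\|_{H^k}+C(\bar Q,k)\|v\|_{H^k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $\Uu$, the operator $w\mapsto(S_{Q_*}\nabla w,\Div w)$ has an injective symbol, uniformly in $Q_*\in\Kk$. The Mikhlin multiplier theorem gives
\[
\|\nabla w\|_p\leq C\big(\|S_{Q_*}\nabla w\|_p+\|\Div w\|_p\big),\qquad w\in C_c^\infty(\RR^3).
\]
Taking $w=\varphi v$ proves (i). For (ii), take a partition of unity $\sum_j\varphi_j^2=1$ such that $\bar Q$ has a small oscillation on each support. Apply (i) with $p=2$ to $\varphi_j$ and $\partial^\alpha v$, $|\alpha|\leq k$, absorb the error made by freezing $\bar Q$, and sum the squares. All terms containing a derivative of $\varphi_j$ or $\bar Q$ are bounded by $C(\bar Q,k)\|v\|_{H^k}$.
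\end{proof}

\subsection{Some Classical Inequalities}
On a ball of radius $R$ in $\RR^3$ we have the Gagliardo--Nirenberg inequalities \cite{Ni}
\begin{equation}\label{GN}
\begin{aligned}
\|\nabla^jq\|_{6/j}&\leq C\|q\|_\infty^{1-j/3}\|\nabla^3q\|_2^{j/3}+CR^{-j/2}\|q\|_\infty,\qquad j=1,2,\\
\|u\|_3&\leq C\|u\|_2^{2/3}\|\nabla u\|_3^{1/3}+CR^{-1/2}\|u\|_2.
\end{aligned}
\end{equation}
We shall also use the following iteration lemma \cite[Lemma 6.1]{Gi}.

\begin{lemma}\label{lem:iter}
Let $\Phi\geq0$ be bounded on $[\rho/2,\rho]$. If $\Phi(r)\leq\frac12\Phi(R)+A(R-r)^{-n}$ whenever $\rho/2\leq r<R\leq\rho$, then $\Phi(\rho/2)\leq C_nA\rho^{-n}$.
\end{lemma}

\section{The Local Estimate}

In this section we prove Theorem \ref{thm:local}. The letter $C$ and the symbol $\lesssim$ refer to constants which depend only on $\Kk$ and the coefficients. The letter $K$ denotes constants which may also depend on $\rho$ and $\Ee_0$. We assume that $\delta\leq1$, and we set
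\[
q=Q-Q_*,\qquad G=\nabla u,\qquad V=\Delta Q,\qquad S_*=S_{Q_*},\qquad\Sigma=S_*G.
\]
All balls are centred at $x_0$, and $I_s=(t_0-s^2,t_0]$.

Fix $\rho/2\leq r<R\leq\rho$, and let $\ell=R-r$ and $r_j=r+j\ell/5$. For $j=0,1,2$ we choose a smooth function $0\leq\varphi_j\leq1$ which equals $1$ on $\Cc_{r_j}$, vanishes outside $\Cc_{r_{j+1}}$ for $t\leq t_0$, and satisfies
\[
|\nabla\varphi_j|\lesssim\ell^{-1},\qquad|\partial_t\varphi_j|+|\nabla^2\varphi_j|\lesssim\ell^{-2}.
\]
Norms are taken over $B_R$ unless another set is indicated. We define
\[
d(t)=\rho^{-3}+\int_{B_R}|G|^3+|\nabla G|^2+|\nabla^3Q|^2,\qquad
\Phi(R)=\sup_{I_R}\int_{B_R}\big(|G|^2+|\nabla^2Q|^2\big)+\int_{I_R}d .
\]
Note that $d\geq1$, $\Phi(R)\geq1$ and $|B_R|\leq1$. The function $\Phi$ is bounded on $[\rho/2,\rho]$ because the solution is smooth.

Outside $B_R$ we only use the quantity
\[
m(t)=1+\|u\|_{L^2(\TT^3)}^2+\|\Tt\|_{L^1(\TT^3)}.
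\]
On the torus, $\|\Tt\|_1\lesssim(1+\|Q\|_4^2)\|H\|_2+\|\nabla Q\|_2^2$. Hence \eqref{energy} gives $\int_{I_\rho}m^2\leq K$.

We call a function of time \emph{negligible} if its absolute value is at most
\[
C\delta^{1/3}d+K\ell^{-5}\big(d^{5/6}+m\,d^{1/2}\big).
\]
By H\"older's inequality, the integral of this bound over $I_R$ is at most
\[
\Rr:=C\delta^{1/3}\Phi(R)+K\ell^{-5}\Phi(R)^{5/6}.
\]
The constants in $\Rr$ may increase from line to line.

\subsection*{Simpler Terms}
By the definition of $d$ and by \eqref{GN},
\begin{equation}\label{basic}
\begin{gathered}
\|G\|_3\leq d^{1/3},\qquad\|\nabla G\|_2+\|\nabla^3Q\|_2\lesssim d^{1/2},\qquad\|u\|_3\leq Kd^{1/9},\\
\|\nabla Q\|_6\lesssim\delta^{2/3}d^{1/6},\qquad\|\nabla^2Q\|_3\lesssim\delta^{1/3}d^{1/3}.
\end{gathered}
\end{equation}
In particular, the following quantities, which arise when a derivative falls on a cut-off function, are negligible:
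\begin{equation}\label{cutoff}
\int\big(|\Dt\varphi_j|+\ell^{-2}1_{B_R}\big)\big(|G|^2+|V|^2\big)\leq K\ell^{-2}d^{7/9},\qquad
\ell^{-1}\big(\|G\|_2+\|V\|_2\big)d^{1/2}\lesssim\ell^{-1}d^{5/6}.
\end{equation}

Freezing the coefficients in \eqref{sys}, we obtain
\begin{align}
\Dt q&=\Sigma+\Gamma V+f,\label{eq:q}\\
\Dt u+\nabla p&=\nu\Delta u-\Div(S_*^*V)+g,\label{eq:u}
\end{align}
where
\[
f=(S_Q-S_*)G+\Gamma P(Q),\qquad g=-\Div\big((S_Q^*-S_*^*)V+S_Q^*P(Q)+\nabla Q\odot\nabla Q\big).
\]
The Laplacian of \eqref{eq:q} is
\begin{equation}\label{eq:V}
\Dt V=\Delta\Sigma+\Gamma\Delta V+\Delta f-h,\qquad h=\Delta u\cdot\nabla Q+2\,\partial_ku\cdot\nabla\partial_kQ.
\end{equation}
Since $|S_Q-S_*|\lesssim\delta$ on $\Cc_\rho$, H\"older's inequality and \eqref{basic} give
\begin{equation}\label{sources}
\begin{gathered}
\|f\|_3\lesssim\delta d^{1/3}+1,\qquad\|\nabla f\|_2+\|g\|_2\lesssim\delta^{2/3}d^{1/2},\\
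\|h\|_{3/2}\lesssim\delta^{1/3}d^{2/3},\qquad\|\Div\Tt\|_2\lesssim d^{1/2}.
\end{gathered}
\end{equation}

\subsection*{The Pressure}
Let $\chi=\chi(x)$ be a cut-off function supported in $B_R$, with $\chi=1$ on $B_{r_4}$ and $|\nabla\chi|\lesssim\ell^{-1}$. Since $-\Delta p=\Div(u\cdot\nabla u+\Div\Tt)$ on $\TT^3$, we can write $\nabla p=\nabla p_1+\nabla p_2+\nabla p_3$, where
\[
-\Delta p_1=\Div(\chi\,u\cdot\nabla u),\quad-\Delta p_2=\Div(\chi\Div\Tt),\quad
-\Delta p_3=\Div\big((1-\chi)\Div(u\otimes u+\Tt)\big).
\]
We have $\Div(\chi\,u\cdot\nabla u)=\chi\trc G^2+\nabla\chi\cdot Gu$. Thus the Calder\'on--Zygmund inequality yields
\begin{equation}\label{p12}
\|\nabla p_1\|_{3/2}\leq Kd^{4/9},\qquad\|\nabla^2p_1\|_{3/2}\leq Cd^{2/3}+K\ell^{-1}d^{4/9},\qquad\|\nabla p_2\|_2\lesssim d^{1/2}.
\end{equation}
To treat $p_3$ we represent it by the Green function of the torus, whose derivatives of order $j$ are $O(|x|^{-1-j})$, and we move all derivatives off $u\otimes u+\Tt$. As $1-\chi$ vanishes on $B_{r_4}$, this gives
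\begin{equation}\label{p3}
\|\nabla p_3\|_{L^\infty(B_{r_3})}\lesssim\ell^{-4}m.
\end{equation}
The gradient of the momentum equation can therefore be written as
\begin{equation}\label{eq:G}
\Dt G=A+\nabla F,\qquad A=-G^2-\nabla^2p_1,\qquad F=\nu\Delta u-\Div\Tt-\nabla p_2-\nabla p_3,
\end{equation}
with
\begin{equation}\label{AF}
\|A\|_{3/2}\leq Cd^{2/3}+K\ell^{-1}d^{4/9},\qquad\|F\|_{L^2(B_{r_3})}\lesssim d^{1/2}+\ell^{-4}m.
\end{equation}

\subsection*{The Cubic Term}
We claim that
\begin{equation}\label{cubic}
\iint_{\Cc_{r_2}}|G|^3\leq\Rr.
\end{equation}
Let $\varphi=\varphi_2$ and $\Psi(\Sigma)=|\Sigma|\Sigma$. The map $\Psi$ is of class $C^1$, its differential $\Psi'$ is Lipschitz, and $|\Psi'(\Sigma)|\lesssim|\Sigma|$. We multiply \eqref{eq:q} by $\varphi^3\Psi(\Sigma)$ and integrate. Using $\Div u=0$ and \eqref{eq:G}, we find
\[
\int\varphi^3|\Sigma|^3=\ddt\int\varphi^3\,\Psi(\Sigma):q-J_1-J_2-J_3-J_4,
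\]
where
\begin{align*}
J_1&=\int\Dt(\varphi^3)\,\Psi(\Sigma):q,&J_2&=\int\varphi^3\,q:\Psi'(\Sigma)[S_*A],\\
J_3&=\int\varphi^3\,q:\Psi'(\Sigma)[S_*\nabla F],&J_4&=\int\varphi^3\,\Psi(\Sigma):(\Gamma V+f).
\end{align*}
The term $J_1$ is negligible by \eqref{cutoff}. By \eqref{basic}, \eqref{sources} and \eqref{AF},
\begin{align*}
|J_2|&\lesssim\delta\|G\|_3\|A\|_{3/2}\leq C\delta d+K\ell^{-1}d^{7/9},\\
|J_4|&\lesssim\|G\|_3^2\big(\|V\|_3+\|f\|_3\big)\lesssim\delta^{1/3}d+d^{2/3}.
\end{align*}
In $J_3$ we integrate by parts, and get
\begin{align*}
|J_3|&\lesssim\big(\|\nabla Q\|_6\|G\|_3+\delta\|\nabla G\|_2+\ell^{-1}\|G\|_2\big)\|F\|_{L^2(B_{r_3})}\\
&\lesssim\big(\delta^{2/3}d^{1/2}+\ell^{-1}d^{1/3}\big)\big(d^{1/2}+\ell^{-4}m\big).
\end{align*}
So all four terms are negligible.

We now integrate over $I_R$. The boundary term vanishes at the initial time, and at $t_0$ it is at most $C\delta\|G(t_0)\|_2^2\leq C\delta\Phi(R)$. Hence $\iint\varphi^3|\Sigma|^3\leq\Rr$. Finally, Lemma \ref{lem:korn}(i) gives
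\[
\|\varphi G\|_3^3\leq C\|\varphi\Sigma\|_3^3+K\ell^{-3}d^{1/3},
\]
and \eqref{cubic} follows.

\subsection*{The Higher Order Energy}
Next we prove that
\begin{equation}\label{H1}
\sup_{I_{r_1}}\int_{B_{r_1}}\big(|G|^2+|V|^2\big)+\iint_{\Cc_{r_1}}|\nabla V|^2\leq\Rr.
\end{equation}
Let $\varphi=\varphi_1$. We apply $\partial_k$ to \eqref{eq:u}, multiply by $\varphi^2\partial_ku$ and integrate by parts:
\begin{align*}
\frac12\ddt\int\varphi^2|G|^2+\nu\int\varphi^2|\nabla G|^2
={}&\int\varphi^2\,\partial_kV:\partial_k\Sigma-\int\varphi^2\,G^2:G\\
&+\frac12\int\big(\Dt\varphi^2+\nu\Delta\varphi^2\big)|G|^2+\int S_*^*\partial_kV:(\partial_ku\otimes\nabla\varphi^2)\\
&+\int\partial_kp\;\partial_ku\cdot\nabla\varphi^2-\int g\cdot\partial_k(\varphi^2\partial_ku).
\end{align*}
The second line is negligible by \eqref{cutoff}. By \eqref{p12} and \eqref{p3}, the pressure term is bounded by
\[
C\ell^{-1}\|G\|_3\|\nabla p\|_{L^{3/2}(B_{r_3})}\leq K\ell^{-5}\big(d^{5/6}+m\,d^{1/3}\big).
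\]
The last term is negligible by \eqref{sources} and \eqref{cutoff}.

In the same way, multiplying \eqref{eq:V} by $\varphi^2V$ gives
\begin{align*}
\frac12\ddt\int\varphi^2|V|^2+\Gamma\int\varphi^2|\nabla V|^2
={}&-\int\varphi^2\,\partial_kV:\partial_k\Sigma\\
&+\frac12\int\Dt(\varphi^2)|V|^2-\int\partial_k(\varphi^2)\,V:\partial_k(\Sigma+\Gamma V+f)\\
&-\int\varphi^2\,\partial_kV:\partial_kf-\int\varphi^2\,h:V.
\end{align*}
The second line is negligible by \eqref{cutoff}, and the third is $O(\delta^{2/3}d)$ by \eqref{basic} and \eqref{sources}.

When the two identities are added, the terms $\pm\int\varphi^2\partial_kV:\partial_k\Sigma$ cancel. The only remaining term on the right which is not negligible is bounded by $\int_{B_{r_2}}|G|^3$. We integrate in time and use \eqref{cubic}, which proves \eqref{H1}.

\subsection*{The Dissipation of the Velocity}
We still need a bound on $\nabla G$ that does not rely on the viscosity. Let $\varphi=\varphi_0$. We multiply \eqref{eq:V} by $\varphi^2\Sigma$ and integrate by parts. By \eqref{cutoff} and \eqref{sources}, the terms containing $f$, $h$ or $\nabla\varphi$ are negligible. Thus, up to a negligible function,
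\[
\int\varphi^2|\nabla\Sigma|^2=-\int\varphi^2\,\Sigma:\Dt V-\Gamma\int\varphi^2\,\partial_k\Sigma:\partial_kV.
\]
By \eqref{eq:G},
\[
-\int\varphi^2\,\Sigma:\Dt V=-\ddt\int\varphi^2\,\Sigma:V+\int\Dt(\varphi^2)\,\Sigma:V+\int\varphi^2\,V:S_*(A+\nabla F).
\]
The term with $\Dt(\varphi^2)$ is negligible, and so is the term with $A$, which is bounded by $C\|V\|_3\|A\|_{3/2}$. After an integration by parts, the term with $F$ is bounded by
\[
C\big(d^{1/2}+\ell^{-4}m\big)\big(\|\varphi\nabla V\|_2+\ell^{-1}\|V\|_2\big).
\]
This is $Cd^{1/2}\|\varphi\nabla V\|_2$ plus a negligible function. Consequently, up to a negligible function,
\[
\int\varphi^2|\nabla\Sigma|^2+\ddt\int\varphi^2\,\Sigma:V\leq Cd^{1/2}\|\varphi\nabla V\|_2 .
\]
We integrate in time, and use \eqref{H1} both for the boundary term and for the right-hand side. Lemma \ref{lem:korn}(i), applied to $\partial_ku$ with $p=2$, then yields
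\begin{equation}\label{hidden}
\iint_{\Cc_r}|\nabla G|^2\leq\Rr+C\big(\Rr\,\Phi(R)\big)^{1/2}.
\end{equation}

\subsection*{Conclusion}
The interior estimate for the Laplacian gives
\[
\|\nabla^{2+j}Q\|_{L^2(B_r)}\lesssim\|\nabla^jV\|_{L^2(B_{r_1})}+\ell^{-2}\|\nabla^jq\|_2,\qquad j=0,1,
\]
and the last term is at most $K\ell^{-2}$. Collecting \eqref{cubic}, \eqref{H1} and \eqref{hidden}, and using Young's inequality, we obtain
\[
\Phi(r)\leq\frac14\Phi(R)+C\delta^{1/3}\Phi(R)+K\ell^{-5}\Phi(R)^{5/6}.
\]
We choose $\delta$ such that $C\delta^{1/3}\leq1/8$. This choice depends only on $\Kk$ and the coefficients. A further use of Young's inequality gives
\[
\Phi(r)\leq\frac12\Phi(R)+K(R-r)^{-30}.
\]
By Lemma \ref{lem:iter}, $\Phi(\rho/2)\leq K$. This proves Theorem \ref{thm:local}.\qed

\section{Regularity Propagation}

We now prove Theorem \ref{thm:cont}, with $\delta_1=\delta/3$ and $\delta$ given by Theorem \ref{thm:local}. Constants may here depend on the solution, but not on $t$. We may assume that $\rho\leq1/4$.

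\subsection*{The First Bound}
Fix $x_0$, and let $\psi\geq0$ be a smooth function with integral one supported in $B_\rho(x_0)$. The tensor $Q$ is bounded for $t$ near $T$. Hence the first equation of \eqref{sys} and an integration by parts give
\[
\Big|\ddt\int\psi\,Q\Big|\leq C\|u\|_2\big(1+\|\nabla Q\|_2\big)+C\|H\|_2 .
\]
The right-hand side is integrable by \eqref{energy}, so $\int\psi Q$ has a limit as $t\to T$. Together with \eqref{osc}, this provides a time $t_1<T$ such that
\[
|Q-Q(t_1,x_0)|\leq3\delta_1=\delta\qquad\text{on }[t_1,T)\times B_\rho(x_0),
\]
and $Q(t_1,x_0)\in\Kk$.

We apply Theorem \ref{thm:local} on cylinders of a fixed small radius whose top time $t_0$ tends to $T$. Covering $\TT^3$ with finitely many balls, we conclude that
\[
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad Q\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3).
\]
It follows that
\[
\Lambda:=1+\|u\|_\infty^2+\|\nabla Q\|_\infty^2\in L^1(0,T).
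\]
Moreover $Q$ is bounded in $C^{1/2}(\TT^3)$ and $\partial_tQ$ is bounded in $L^2$. Therefore $Q$ extends continuously to $[0,T]\times\TT^3$, with $Q(T,\TT^3)\subset\Kk$.

\subsection*{The Higher Norms}
Fix an integer $k\geq1$ and let
\[
Y_k=1+\|u\|_{H^k}^2+\|Q\|_2^2+\|\nabla Q\|_{H^k}^2.
\]
By Lemma \ref{lem:tame},
\begin{equation}\label{Yk}
Y_k'+c_0\|Q\|_{H^{k+2}}^2+2\nu\|\nabla u\|_{H^k}^2\leq C\Lambda Y_k+C\|u\|_\infty\|u\|_{H^k}\|u\|_{H^{k+1}}.
\end{equation}
For $\nu>0$ the last term can be absorbed at once. The following argument covers every $\nu\geq0$.

Let $\Kk'\subset\Uu$ be a compact neighbourhood of $\Kk$. Given $\varepsilon>0$, choose a smooth map $\bar Q:\TT^3\to\Kk'$ with $\|Q(t)-\bar Q\|_\infty\leq\varepsilon$ for $t$ near $T$. Set $\bar S=S_{\bar Q}$ and
\[
X=\langle\bar S\nabla u,Q\rangle_{H^k}.
\]
Then $|X|\leq C\|u\|_{H^k}\|Q\|_{H^{k+1}}\leq CY_k$. The equations \eqref{sys} and the Moser inequalities \eqref{moser} give
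\begin{align*}
\|\partial_tQ-\bar S\nabla u\|_{H^k}&\leq C_1\varepsilon\|u\|_{H^{k+1}}+C\|Q\|_{H^{k+2}}+C(\Lambda Y_k)^{1/2},\\
\|\partial_tu\|_{H^{k-1}}&\leq C\nu\|\nabla u\|_{H^k}+C\|Q\|_{H^{k+2}}+C(\Lambda Y_k)^{1/2}.
\end{align*}
The first term on the right of the first line comes from $(S_Q-\bar S)\nabla u$ when all derivatives fall on $u$. Thus $C_1$ does not depend on $\varepsilon$ or on $\bar Q$.

We fix $\varepsilon$ such that $C_0C_1\varepsilon\leq1/4$, where $C_0=C_0(\Kk',k)$ is the constant of Lemma \ref{lem:korn}(ii). Then
\begin{align*}
X'&\geq\frac12\|\bar S\nabla u\|_{H^k}^2-\frac12\|\partial_tQ-\bar S\nabla u\|_{H^k}^2-C\|\partial_tu\|_{H^{k-1}}\|Q\|_{H^{k+2}}\\
&\geq\frac1{8C_0^2}\|u\|_{H^{k+1}}^2-C\big(\|Q\|_{H^{k+2}}^2+\nu\|\nabla u\|_{H^k}^2+\Lambda Y_k\big).
\end{align*}
For a small $\eta>0$, the function $Y_k-\eta X$ is comparable to $Y_k$. Subtracting $\eta X'$ from \eqref{Yk} and applying Young's inequality to the last term of \eqref{Yk}, we find
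\[
(Y_k-\eta X)'\leq C\Lambda\,(Y_k-\eta X).
\]
By Gronwall's lemma every $Y_k$ is bounded on $[0,T)$. The solution therefore extends smoothly to $[0,T]$, and Proposition \ref{prop:local} continues it beyond $T$.\qed

\section{Weak Solutions}

In this section $\nu>0$. We call a solution \emph{strong} on a time interval if it belongs to
\[
L^\infty_t(H^1\times H^2)\cap L^2_t(H^2\times H^3).
\]
Theorem \ref{thm:weak} will follow from Theorem \ref{thm:cont} by the classical argument of Leray and Serrin. We include the weak--strong uniqueness statement that it requires.

\begin{lemma}\label{lem:ws}
Let $(u,Q)$ be a Leray--Hopf solution with bounded $Q$, which satisfies \eqref{energy} from the time $s$. Let $(\bar u,\bar Q)$ be a strong solution on $[s,s']$ with the same value at time $s$. Then the two solutions coincide on $[s,s']$.
\end{lemma}

\begin{proof}
Up to a gradient, the force $-\Div\Tt$ equals
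\[
-\Div(S_Q^*\Delta Q)-\Delta Q:\nabla Q-\Div(S_Q^*P(Q)).
\]
Since $Q$ is bounded and $\partial_tQ\in L^2_tL^{3/2}$, the chain rule gives
\[
\ddt\int f_B(Q)=-\langle P(Q),S_Q\nabla u+\Gamma H\rangle.
\]
We subtract this identity from \eqref{energy} and obtain
\[
\frac12\Big[\|u\|_2^2+\|\nabla Q\|_2^2\Big]_s^t+\int_s^t\nu\|\nabla u\|_2^2+\Gamma\|\Delta Q\|_2^2\leq\int_s^t\langle P(Q),S_Q\nabla u-\Gamma\Delta Q\rangle .
\]
The strong solution satisfies the same relation with equality.

We have $\bar u\in L^2_tL^\infty$, $\Delta\bar Q\in L^2_tL^6$, $\partial_t\bar u\in L^2_tL^2$ and $\partial_t\bar Q\in L^2_tH^1$. Hence, after a mollification in time, we may test the equations for $(u,Q)$ with $(\bar u,-\Delta\bar Q)$, and those for $(\bar u,\bar Q)$ with $(u,-\Delta Q)$.

Let $v=u-\bar u$ and $q=Q-\bar Q$, and denote by $[\![\Theta]\!]$ the difference $\Theta(Q)-\Theta(\bar Q)$. Combining the four relations, we get
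\begin{align*}
\frac12\big(\|v\|_2^2+\|\nabla q\|_2^2\big)(t)&+\int_s^t\nu\|\nabla v\|_2^2+\Gamma\|\Delta q\|_2^2\\
\leq\int_s^t\Big(&-\langle v\cdot\nabla\bar u+\Delta\bar Q:\nabla q,\,v\rangle
+\langle[\![S^*]\!]\Delta\bar Q+[\![S^*P]\!],\,\nabla v\rangle\\
&+\langle\bar u\cdot\nabla q-[\![S]\!]\nabla\bar u-\Gamma[\![P]\!],\,\Delta q\rangle\Big).
\end{align*}
Each bracket $[\![\,\cdot\,]\!]$ is $O(|q|)$. Set
\[
y=\|v\|_2^2+\|q\|_{H^1}^2,\qquad\kappa=1+\|\bar u\|_\infty+\|\nabla\bar u\|_3+\|\Delta\bar Q\|_3\in L^2(s,s').
\]
By H\"older's inequality and the embedding $H^1\subset L^6$, the integrand on the right is at most
\[
C\kappa\,y^{1/2}\big(\|v\|_{H^1}+\|q\|_{H^2}\big).
\]
The same bound holds for $\ddt\|q\|_2^2\leq2\|q\|_3\|\partial_tq\|_{3/2}$, by the equation for $q$. Young's inequality now gives $y(t)\leq C\int_s^t\kappa^2y$, so that $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
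For almost every $s\in(0,T)$, the inequality \eqref{energy} holds from the time $s$ and $(u,Q)(s)\in H^1\times H^2$. Fix such an $s$. By Proposition \ref{prop:local}(ii) and Lemma \ref{lem:ws}, there is $s'>s$ such that $(u,Q)$ is strong on $[s,s']$ and smooth on $(s,s']$. Let $T_1\leq T$ be the supremum of these times $s'$.

The tensor $Q$ is uniformly continuous, and its range is a compact subset of $\Uu$. So \eqref{osc} holds, and Theorem \ref{thm:cont} extends the smooth solution beyond $T_1$. By Lemma \ref{lem:ws}, the extension coincides with $(u,Q)$ as long as both are defined. Therefore $T_1=T$, and $(u,Q)$ is smooth on $(s,T]$. Since $s$ can be taken arbitrarily small, the first assertion follows.

If the initial data belong to $H^1\times H^2$, we may take $s=0$. Then $(u,Q)$ is strong on $[0,T]$, and the second assertion follows from Lemma \ref{lem:ws}.
\end{proof}

\appendix
\section{Sobolev estimates and local existence}

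We use the inner product $\langle f,g\rangle_{H^k}=\sum_{|\alpha|\leq k}\langle\partial^\alpha f,\partial^\alpha g\rangle$ and the Moser inequalities \cite[Chapter 13]{Ta}. For $|\beta|+|\gamma|\leq k$ and a smooth function $\Theta$, they read
\begin{equation}\label{moser}
\begin{gathered}
\|\partial^\beta f\,\partial^\gamma g\|_2\leq C\big(\|f\|_\infty\|g\|_{H^k}+\|g\|_\infty\|f\|_{H^k}\big),\\
\|\Theta(Q)\|_{H^k}\leq C(\|Q\|_\infty)\big(1+\|Q\|_{H^k}\big).
\end{gathered}
\end{equation}
The quantities $\Lambda$ and $Y_k$ are those of Section 4.

\begin{lemma}\label{lem:tame}
For $k\geq1$ and $\nu\geq0$, every smooth solution satisfies
\[
Y_k'+c_0\|Q\|_{H^{k+2}}^2+2\nu\|\nabla u\|_{H^k}^2\leq C\Lambda Y_k+C\min\big\{\|\nabla u\|_\infty\|u\|_{H^k}^2,\ \|u\|_\infty\|u\|_{H^k}\|u\|_{H^{k+1}}\big\}.
\]
Here $c_0>0$ and $C$ depend on $k$ and the coefficients, and $C$ also depends on a bound for $\|Q\|_\infty$.
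\end{lemma}

\begin{proof}
For $|\alpha|\leq k$ we apply $\partial^\alpha$ to \eqref{sys}. We test the equation for $Q$ with $-\Delta\partial^\alpha Q$ and the equation for $u$ with $\partial^\alpha u$. The two coupling terms of highest order combine into commutators:
\begin{multline*}
\langle\partial^\alpha(S_Q^*\Delta Q),\nabla\partial^\alpha u\rangle-\langle\partial^\alpha(S_Q\nabla u),\Delta\partial^\alpha Q\rangle\\
=-\langle\Div[\partial^\alpha,S_Q^*]\Delta Q,\partial^\alpha u\rangle-\langle[\partial^\alpha,S_Q]\nabla u,\Delta\partial^\alpha Q\rangle.
\end{multline*}
We apply \eqref{moser} to products of derivatives of $\nabla S_Q$, $\nabla Q$ and $u$. This gives
\begin{align*}
\|[\partial^\alpha,S_Q]\nabla u\|_2+\|u\cdot\nabla Q\|_{H^k}+\|P(Q)\|_{H^k}&\leq C(\Lambda Y_k)^{1/2},\\
\|\Div[\partial^\alpha,S_Q^*]\Delta Q\|_2+\|\nabla Q\odot\nabla Q+S_Q^*P(Q)\|_{H^{k+1}}&\leq C\Lambda^{1/2}\big(1+\|Q\|_{H^{k+2}}\big).
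\end{align*}
Hence all terms except $\langle u\cdot\nabla u,u\rangle_{H^k}$ are bounded by $C(\Lambda Y_k)^{1/2}(1+\|Q\|_{H^{k+2}})$. Moreover $\ddt\|Q\|_2^2\leq CY_k$.

For the convective term, the first bound in the minimum is the usual commutator estimate. The second follows by writing $u\cdot\nabla u=\Div(u\otimes u)$ and integrating by parts. Young's inequality concludes the proof.
\end{proof}

\begin{prop}\label{prop:local}
Let $\Div u_0=0$, and let $Q_0$ take values in $S_0$.
\begin{enumerate}
\item[(i)] If $\nu\geq0$ and the data are smooth, there is a smooth solution on a time interval which depends only on their $H^3\times H^4$ norm and the coefficients.
\item[(ii)] If $\nu>0$ and the data belong to $H^1\times H^2$, there is a strong solution on some interval $[0,T_0]$, and it is smooth for $t>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We use the Friedrichs scheme. We apply the Leray projector to the momentum equation, and project both equations and the data onto the Fourier modes of size at most $n$. This gives a system of ordinary differential equations. The projections are orthogonal and commute with derivatives, so Lemma \ref{lem:tame} holds for the approximate solutions.

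For $k=3$ the lemma bounds $Y_3'$ by a locally bounded function of $Y_3$. This controls $Y_3$ on a uniform time interval. On that interval $\|Q\|_\infty$, $\Lambda$ and $\|\nabla u\|_\infty$ are bounded, so the lemma controls every $Y_k$. The Arzel\`a--Ascoli theorem provides a smooth limit.

(ii) We mollify the data and use (i).We have $\|Q\|_\infty\leq CY_1^{1/2}$ and
\[
\Lambda\leq C+CY_1^{1/2}\big(\|u\|_{H^2}+\|Q\|_{H^3}\big).
\]
Since $\nu>0$, Lemma \ref{lem:tame} with $k=1$ bounds $Y_1'+c_1Y_2$, for some $c_1>0$, by a locally bounded function of $Y_1$. Hence $Y_1$ is bounded in $L^\infty(0,T_0)$, and $Y_2$ and $\Lambda$ are bounded in $L^1(0,T_0)$, with $T_0>0$ independent of the mollification.

For every $k$ the same lemma then gives
\[
Y_k'+c_kY_{k+1}\leq C\Lambda Y_k,\qquad c_k>0.
\]
So the approximate solutions exist on $[0,T_0]$. By induction on $k$, the function $t^{k-1}Y_k$ is bounded in $L^\infty(0,T_0)$ and $t^{k-1}Y_{k+1}$ is bounded in $L^1(0,T_0)$, uniformly in the mollification. We conclude by compactness.
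\end{proof}

\end{document}
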